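# Strong rarefaction waves and contact waves for the three-dimensional Euler–Vlasov–Fokker–Planck system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an inviscid gas on $\mathbb R\times\mathbb T^2$ that exchanges momentum and energy with a cloud of particles. Li, Wang and Wang recently proved the stability of a single weak planar rarefaction wave, for a monatomic gas and perturbations with Gaussian velocity tails. We prove the stability of the superposition of two rarefaction waves of arbitrary strength and a weak contact wave. The perturbation needs only polynomial decay in velocity, and the temperature ratio across the pattern is unrestricted. Every adiabatic exponent is allowed if the particle concentration is the same at both ends. For a monatomic gas the concentration may also jump.

## 1. Introduction

On $\Omega=\mathbb R\times\mathbb T^2$, with $|\mathbb T^2|=1$, consider
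$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla(R\rho\theta)=\rho\int(v-u)f\,dv,\\
&(\rho E_g)_t+\operatorname{div}(\rho E_gu+R\rho\theta u)=\rho\int[(v-u)\cdot v-3\theta]f\,dv,\\
&f_t+v\cdot\nabla f=\rho\operatorname{div}_v\big((v-u)f+\theta\nabla_vf\big).
\end{aligned}\tag{1.1}
$$
Here $v\in\mathbb R^3$, $R>0$, $\gamma>1$, $c_v=R/(\gamma-1)$ and $E_g=c_v\theta+|u|^2/2$. The model goes back to [1].

### Known results

Global solutions near a constant state were obtained by Mu and Wang [17] with viscosity added. Li, Ni and Xin [9] treated the inviscid system with density-independent friction. Rarefaction waves for the isentropic model were treated in [11].

For (1.1), the only result on wave patterns that we know is that of H. Li, D. Wang and T. Wang [10, Theorem 1.1]. They take $\gamma=5/3$, $R=1$ and one planar rarefaction wave of **small** strength $\varepsilon$. They prove its asymptotic stability under small $H^3$ perturbations with a Gaussian velocity weight. The squared norm of the perturbation stays below a constant times its initial value plus $\varepsilon^{1/8}$. Contact waves are left open there.

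For the Navier–Stokes equations, strong rarefactions are stable [18], and so are weak rarefaction–contact–rarefaction patterns [7]. The kinetic results [12, 14], which concern Boltzmann-type equations, restrict the wave strength.

### The result

Put $n=\int f\,dv$ and $V=(\rho,n,u,\theta)$, a point of $\mathcal O=\{\rho,n,\theta>0\}\subset\mathbb R^6$. Put
$$M=M_V=n(2\pi\theta)^{-3/2}e^{-|v-u|^2/2\theta},\qquad g=f-M,$$
so that $\int g\,dv=0$. For the mixture define
$$\tau=\frac1{\rho+n},\quad Y=n\tau,\quad \hat R=R(1-Y)+Y,\quad \hat c=c_v(1-Y)+\tfrac32Y,$$
$$P=\hat R\theta/\tau,\quad E=\hat c\,\theta+\tfrac12|u|^2,\quad \Gamma=1+\hat R/\hat c,\quad \lambda=(\Gamma P/\tau)^{1/2}.$$
The planar Euler system of the mixture is
$$\mathsf U_t+\mathcal F(\mathsf U)_{x_1}=0,\qquad \mathsf U=(\rho,n,u/\tau,E/\tau),\quad \mathcal F=u_1\mathsf U+(0,0,Pe_1,Pu_1).$$

Let $V^R(x_1/t)$ be a Riemann solution of this system with $u_2=u_3=0$ and no shocks. It consists of a backward rarefaction from $V_-$ to $V_l$, a contact discontinuity from $V_l$ to $V_r$, and a forward rarefaction from $V_r$ to $V_+$. Any of the three may be trivial. Let $u_*$ and $P_*$ be the velocity and pressure at the contact, and set
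$$\delta_R=|V_--V_l|+|V_+-V_r|,\qquad \delta_c=|V_l-V_r|.$$
We assume
$$\gamma=5/3\qquad\text{or}\qquad n_-/\rho_-=n_+/\rho_+.\tag{H}$$
This holds automatically if there is no contact wave, because $Y$ is constant across rarefactions.

We write $\|\cdot\|$ for the spatial $L^2$ norm, $\langle v\rangle=(1+|v|^2)^{1/2}$, and
$$|\phi|_s=\|\langle v\rangle^s\phi\|_{L^2_v},\qquad [\phi]_s^2=|\phi|_s^2+|\nabla_v\phi|_s^2.$$
The $L^2(\Omega)$ norms of these two quantities are $\|\phi\|_s$ and $[\![\phi]\!]_s$. Fix $k>13/2$ and set
$$\|g\|_X^2=\sum_{j=0}^3\|\nabla^jg\|_{k-j}^2,\qquad \|g\|_{X^1}^2=\sum_{j=0}^3[\![\nabla^jg]\!]_{k-j}^2,\qquad \mathcal E(t)=\|\nabla V\|_{H^2}^2+\|g\|_X^2.$$
A *strong solution* on $[0,T]$ has $V-V_0\in C_tH^3$ and $g\in C_tX\cap L^2_tX^1$, with $V$ in a compact subset of $\mathcal O$.

**Theorem.** Let $R>0$, $\gamma>1$, $k>13/2$, and let $\mathcal K\subset\mathcal O$ be any compact set. There are $\varepsilon_0,c,C>0$ with the following property. Let $V^R$ be as above, with values in $\mathcal K$ and satisfying (H). Let $\ell\ge1$ and $\mu=\min\{\delta_R,1/\ell\}$. Suppose that $f_0\ge0$ and
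$$\mathcal N_0:=\|V_0-V^R(\cdot/\ell)\|^2+\mathcal E(0)+\mu^{1/2}+\delta_c^2\le\varepsilon_0 .$$
Then (1.1) has a unique global strong solution, $f\ge0$, and the following hold.

**(a)** $\sup_t\mathcal E(t)\le C\mathcal N_0$, and $\mathcal E(t)\to0$ as $t\to\infty$.

**(b)** $\|V(t)-V^R(\cdot/(t+\ell))\|\le C\mathcal N_0^{1/2}+C\delta_ct^{1/4}$ for all $t\ge0$.

**(c)** Let $\bar V$ be the smooth rarefaction–contact–rarefaction profile of Section 3, evaluated in the mass coordinate (4.1). Then
$$\|V(t)-\bar V(t)\|_{L^\infty}\to0,\qquad \int_0^\infty\|V-\bar V\|_{L^\infty}^4\,dt\le C\mathcal N_0^2 .$$
Moreover, uniformly in $x$ as $t\to\infty$,
$$|V(t,x)-V^R(x_1/t)|\le o(1)+C\delta_ce^{-c(x_1-u_*t)^2/t}.$$

**(d)** Let $M_*=e^{-|v-v_*|^2/2T_*}$ with $2T_*>\max_{\mathcal K}\theta$, and let $\mathcal E_*=\sum_{j\le3}\iint|\nabla^jg|^2/M_*\,dv\,dx$. If $\mathcal E_*(0)<\infty$, then $\sup_t\mathcal E_*\le C(\mathcal E_*(0)+\mathcal N_0)$ and $\mathcal E_*(t)\to0$. In this part $\varepsilon_0$ and $C$ also depend, locally uniformly, on $(v_*,T_*)$.

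### What is new

1. **The rarefactions have arbitrary strength.** Only $\min\{\delta_R,1/\ell\}$ is small, so a strong wave must be spread over a long interval initially. Admissible data always exist when $\delta_c$ is small. Indeed, mollify $V^R(\cdot/\ell)$ at unit scale and take $f_0=M_{V_0}$. Then $\mathcal N_0\le C(\ell^{-1/2}+\delta_c^2)$.
2. **Contact waves and composite waves are included.** This settles the contact-wave question raised in [10] for weak contacts, even when they lie between two strong rarefactions.
3. **Polynomial velocity tails suffice, and $R$ and $\gamma$ are general.**

The theorem contains [10, Theorem 1.1]. To see this, take $\ell=1$ and $\delta_c=0$ and use (a)–(d). The smooth profile of [10] is within $O(\varepsilon)$ of $V^R(\cdot/(1+t))$ in $L^2$ by (3.2) below, and its gradient is $O(\varepsilon)$ in $H^2$. The term $\varepsilon^{1/8}$ improves to $\varepsilon^{1/2}$.

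Part (b) also gives a hydrodynamic limit. For planar data as in the theorem, the solution rescaled by $(t,x_1)\mapsto(t/\epsilon,x_1/\epsilon)$ solves (1.1) with the right sides multiplied by $1/\epsilon$. Since $\|V^R(\cdot/t)-V^R(\cdot/(t+\ell))\|^2\le C\ell$, it satisfies
$$\|V^\epsilon(t)-V^R(\cdot/t)\|\le C(\ell\epsilon)^{1/2}+C\delta_c(\epsilon t)^{1/4}\qquad\text{for all }t>0.$$

We do not treat shocks or strong contacts.

### Method

No single Maxwellian is close to a strong wave. We use instead the weight $1/(M+\kappa\langle v\rangle^{-2s})$. The Fokker–Planck operator is coercive for this weight uniformly in $\kappa$, and the cancellation between gas and particles survives up to an error $O(\kappa^{1/4})$. Combining Gaussian and polynomial weights is in the spirit of [6]. We also use a macro–micro decomposition [13] and a compensating functional [8].

The kinetic estimates reduce the problem to a one-dimensional viscous system for the transverse averages. There we use a relative entropy with a weight that is monotone across each rarefaction. Such weights go back to Goodman [5]; see [3] for a weighted relative entropy at inviscid rarefactions. The time shift $\ell$ follows [18], and the heat-kernel estimate at the contact follows [7].

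By a Galilean transformation and a translation we assume $u_*=0$. Constants, including those implicit in $\lesssim$, depend only on $R,\gamma,k,\mathcal K$ unless indicated otherwise.

## 2. Structure of the equations

### 2.1 The kinetic equation

Write $\xi=v-u$, $D_t=\partial_t+u\cdot\nabla$, $\mathcal T=\partial_t+v\cdot\nabla$, and
$$L\phi=\operatorname{div}_v(\xi\phi+\theta\nabla_v\phi),\qquad J(\phi)=\int\xi\phi\,dv,\qquad Q(\phi)=\int(|\xi|^2-3\theta)\phi\,dv.$$
Abbreviate $J=J(g)=\int vg\,dv$ and $Q=Q(g)=\int|v|^2g\,dv-2u\cdot J$. Then (1.1) gives $\mathcal Tf=\rho Lg$ and
$$
\begin{aligned}
&D_t\rho+\rho\operatorname{div}u=0, &&D_tu+R\theta\nabla\rho/\rho+R\nabla\theta=J,\\
&D_tn+n\operatorname{div}u=-\operatorname{div}J,\quad &&c_vD_t\theta+R\theta\operatorname{div}u=Q.
\end{aligned}\tag{2.1}
$$
The differential of the Maxwellian is $dM=M\,p(dV)$, where
$$p(dV)=\frac{dn}n+\frac{\xi\cdot du}\theta+\frac{|\xi|^2-3\theta}{2\theta^2}\,d\theta.$$
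Computing $\mathcal TM$ from (2.1), we obtain
$$\mathcal Tg+\mathcal Ag+M\sum_{i=1}^4\varphi_i=\frac Mn\operatorname{div}J,\tag{2.2}$$
where
$$\mathcal A\phi=-\rho L\phi+M\Big(\frac{\xi\cdot J(\phi)}\theta+\frac{(|\xi|^2-3\theta)Q(\phi)}{2c_v\theta^2}\Big),$$
$$\varphi_1=\xi\cdot\nabla\Pi,\quad \varphi_2=\frac{\xi\cdot\mathbb S(u)\xi}{2\theta},\quad \varphi_3=\Big(\frac53-\gamma\Big)\frac{|\xi|^2-3\theta}{2\theta}\operatorname{div}u,\quad \varphi_4=\frac{|\xi|^2-5\theta}{2\theta^2}\,\xi\cdot\nabla\theta.$$
Here $\Pi=\log(n\theta)-R\log(\rho\theta)$ and $\mathbb S(u)=\nabla u+\nabla u^\top-\frac23(\operatorname{div}u)I$.

The $\varphi_i$ are orthogonal Hermite polynomials of degrees $1,2,2,3$. Hence $\mathcal A(M\varphi_i)=a_iM\varphi_i$, with
$$(a_1,a_2,a_3,a_4)=(\rho+n,\ 2\rho,\ 2\rho+3n/c_v,\ 3\rho).$$
Define the Chapman–Enskog term $g_1=-M\sum\varphi_i/a_i$ and the remainder $h=g-g_1$. Then $\int h\,dv=0$ and
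$$\mathcal Th+\mathcal Ah=\frac Mn\operatorname{div}J-\mathcal Tg_1.\tag{2.3}$$

### 2.2 The viscous system

Let $\psi=(0,1,v,|v|^2/2)$. The conserved densities of (1.1) are $U=\mathsf U+\int\psi g\,dv$. Their flux in the direction $x_1$ is $\mathcal F(\mathsf U)+\int v_1\psi g\,dv$.

To first order, adding $\int\psi g\,dv$ to $\mathsf U$ changes $u$ by $\tau J$ and $P$ by $(\Gamma-1)Q/2$. Therefore
$$\int v_1\psi g\,dv-\mathcal F'(\mathsf U)\int\psi g\,dv=(-j,\ j,\ \mathbf s,\ u\cdot\mathbf s+q+c_0\theta j),\tag{2.4}$$
where $c_0=\frac52-c_v-R$ and
$$j=\tau\rho J_1,\qquad \mathbf s=\int\xi_1\xi g\,dv-\frac{\Gamma-1}2Qe_1,\qquad q=\frac12\int(|\xi|^2-5\theta)\xi_1g\,dv.$$
For $g=g_1$, Gaussian integration gives
$$j=-\tau^2\rho n\theta\,\partial_1\Pi,\qquad q=-\frac{5n\theta}{6\rho}\partial_1\theta,$$
$$\mathbf s=-\frac{n\theta}{2\rho}\mathbb S(u)e_1-\frac{3n\theta}{2a_3}\Big(\frac53-\gamma\Big)\Big(\frac53-\Gamma\Big)(\operatorname{div}u)e_1.$$
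The product $(\frac53-\gamma)(\frac53-\Gamma)$ is nonnegative, because $\Gamma$ lies between $\gamma$ and $5/3$.

For planar flows, pass to the mass coordinate $y$, so that $\partial_1=\tau^{-1}\partial_y$, and to the unknown $Z=(\tau,Y,u,E)$. We regard $V$, $\mathsf U$ and $Z$ as three coordinate systems for the same state. With $g_1$ in place of $g$, (2.4) leads to the system $Z_t+G(Z)_y=(B(Z)Z_y)_y$, where $G=(-u_1,0,Pe_1,Pu_1)$ and
$$B(Z)Z_y=\Big(0,\ \nu_0\Pi_y,\ (\nu_iu_{iy})_{i=1}^3,\ \sum_{i=1}^3\nu_iu_iu_{iy}+\nu_4\theta_y+c_0\theta\nu_0\Pi_y\Big).$$
The coefficients $\nu_0,\dots,\nu_4$ are smooth positive functions of $(\rho,n,\theta)$.

In the rest of this section, primes denote derivatives in $Z$. The entropy $\eta=R(1-Y)\log\rho+Y\log n-\hat c\log\theta$ satisfies
$$\Lambda:=\eta'=\Big(-\frac P\theta,\ \Pi-c_0\log\theta+\text{const},\ \frac u\theta,\ -\frac1\theta\Big),$$
$$\eta''=\tau\Big(\frac{R\,d\rho^2}\rho+\frac{dn^2}n\Big)+\frac{|du|^2}\theta+\frac{\hat c\,d\theta^2}{\theta^2}>0.$$
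Direct substitution gives
$$\eta''dZ\cdot B\,dZ=\nu_0\,d\Pi^2+\sum_{i=1}^3\frac{\nu_i}\theta du_i^2+\frac{\nu_4}{\theta^2}d\theta^2,\tag{2.5}$$
$$u_1'G'=P',\qquad P'G'=\lambda^2u_1',\qquad \chi'G'=0\ \text{ for }\chi\in\{\eta,Y,u_2,u_3\}.\tag{2.6}$$
Both $(P,u,\eta,Y)$ and $(P,u,\theta,\Pi)$ are local coordinates. For the second, note that $d\theta=d\Pi=0$ forces $dn/n=R\,d\rho/\rho$. Then $dP=\theta(R\,d\rho+dn)$ vanishes only if $d\rho=dn=0$.

The next lemma handles the size of the rarefactions in the entropy estimate.

**Lemma 1.** Define the quadratic forms
$$q_\pm=\tfrac12\lambda\theta\,\eta''\mp dP\,du_1,\qquad q_0=\frac{(\Gamma-1)\theta\,\eta''+\tau P''}{\Gamma+1}.$$
There is $C_1>0$ such that $C_1q_\pm+q_0$ are uniformly positive definite on $\mathcal K$.

*Proof.* Write $E=\hat e(\tau,\eta,Y)+|u|^2/2$, where $\hat e_\tau=-P$, $\hat e_\eta=-\theta$ and $\hat e_{\tau\tau}=\lambda^2$. Differentiating twice in $Z$ shows that $\theta\eta''-|du|^2$ is the Hessian of $\hat e$ evaluated on $(d\tau,d\eta,dY)$. Completing the square in $d\tau$ gives
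$$\theta\eta''=du_1^2+\lambda^{-2}dP^2+q_c,$$
with $q_c$ positive definite in $(d\eta,dY,du_2,du_3)$. Thus
$$q_\pm=\frac1{2\lambda}(dP\mp\lambda\,du_1)^2+\frac\lambda2q_c\ge0.$$

On the null line of $q_\pm$ we have $dY=du_2=du_3=0$ and $dP=\pm\lambda\,du_1=-\lambda^2d\tau$. There $\theta\eta''=2\,du_1^2$. Differentiating $P\tau=(\Gamma-1)(E-|u|^2/2)$ twice along this line gives
$$\tau P''=-2\,dP\,d\tau-(\Gamma-1)\,du_1^2=(3-\Gamma)\,du_1^2.$$
Hence $q_0=du_1^2$ on the null line, which is positive away from the origin. Compactness of $\mathcal K$ and of the unit sphere finishes the proof. ∎

## 3. The profile

Let $Z^R(y/t)$ be $V^R$ in mass coordinates, with the contact at $y=0$.

**Rarefactions.** Parametrize the two rarefaction curves as $\mathcal Z_\pm(w)$, with $w=\pm\lambda$. Following [16], let $w_\pm(t,y)$ be the value at time $t+\ell$ of the solution of $w_t+ww_y=0$ whose datum $w_0$ is the increasing $\tanh$ profile joining the two edge speeds. Put
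$$Z^\pm=\mathcal Z_\pm(w_\pm),\qquad \beta_\pm=\partial_yw_\pm\ge0,\qquad \beta=\beta_++\beta_-.$$
Then $Z^\pm_t+G(Z^\pm)_y=0$. Along the curves, $du_1=-w\,d\tau$, $\lambda\propto\tau^{-(\Gamma+1)/2}$ and $\theta\propto\tau^{1-\Gamma}$. So on $Z^\pm$,
$$u_{1y}=\frac{2\tau}{\Gamma+1}\beta_\pm,\qquad \theta_t=-\frac{2(\Gamma-1)\theta}{\Gamma+1}\beta_\pm.\tag{3.1}$$

Let $\vartheta(t)=\min\{\delta_R,(t+\ell)^{-1}\}$. Along the characteristic $y=y_0+(t+\ell)w_0(y_0)$,
$$\beta_\pm=\frac{w_0'}{1+(t+\ell)w_0'},\qquad \partial_y\beta_\pm=\frac{w_0''}{(1+(t+\ell)w_0')^3}.$$
Hence $|\partial_y\beta_\pm|\le2\beta_\pm\lesssim\vartheta$ and $\|\beta_\pm\|_{L^1}\lesssim1$. Since $w_0''$ changes sign once, also $\|\partial_y\beta_\pm\|_{L^1}=2\max\beta_\pm\lesssim\vartheta$.

The difference between $w_\pm$ and the centered fan $w^R_\pm(y/(t+\ell))$ is at most $\min\{|y_0|/(t+\ell),\,C\delta_Re^{-2|y_0|}\}$. So it tends to zero uniformly, and integration in $y_0$ gives
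$$\|w_\pm-w_\pm^R(\cdot/(t+\ell))\|^2\lesssim\delta_R\vartheta.\tag{3.2}$$
At distance $d$ outside the fan, both this difference and $\beta_\pm$ are $O(\delta_Re^{-2d})$.

**Contact wave.** On $\{P=P_*\}$ we have $\theta=P_*\tau/\hat R(Y)$. Also $n\theta=P_*Y/\hat R(Y)$ increases with $Y$ and $R\rho\theta=P_*-n\theta$. So $\Pi$ is a function of $Y$ alone, with positive derivative. With $\Gamma$ fixed at its value at $Z_l$, consider
$$Y_t=(\nu_0\Pi_y)_y,\qquad \tau_t=u^c_y,\qquad u^c:=\frac{\Gamma-1}{\Gamma P_*}\big(\nu_4\theta_y+c_0\theta\nu_0\Pi_y\big).$$
For $z=(Y,\tau)$ this reads $z_t=(\mathbb D(z)z_y)_y$, with $\mathbb D$ lower triangular and with positive diagonal. Self-similar solutions $z(r)$, where $r=y/\sqrt{1+t}$, solve
$$z'=\mathbb D^{-1}\mathsf p,\qquad \mathsf p'=-\tfrac r2\,\mathbb D^{-1}\mathsf p.$$

In a suitable scalar product, $\mathbb D(z)^{-1}$ is coercive for all $z$ near $z_l$. So if $\iota=|z(0)-z_l|+|\mathsf p(0)|$ is small, the solution is global and $|\mathsf p|\lesssim\iota e^{-cr^2}$. Comparison with the frozen-coefficient equation gives
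$$z(\pm\infty)=z(0)\pm\sqrt\pi\,\mathbb D(z_l)^{-1/2}\mathsf p(0)+O(\iota^2).$$
These limits depend continuously on the data, and the linear part is invertible. Brouwer's theorem therefore gives a solution joining $z_l$ to $z_r$ with $\iota\lesssim\delta_c$.

The first component of $\mathsf p$ solves a scalar linear equation, so $Y$ is monotone. In particular $Y$ is constant if $Y_l=Y_r$. Under (H), $\Gamma(Y)$ is therefore constant along the solution. Set
$$Z^c=\Big(\tau,\ Y,\ u^ce_1,\ \frac{P_*\tau}{\Gamma-1}+\frac{(u^c)^2}2\Big).$$
Then $P(Z^c)=P_*$, and substitution gives
$$Z^c_t+G(Z^c)_y-(B(Z^c)Z^c_y)_y=S^c:=\big(u^c_t-(\nu_1u^c_y)_y\big)\,(0,0,e_1,u^c).$$
Let $K=(1+t)^{-1/2}e^{-\sigma y^2/(1+t)}$. For a small fixed $\sigma>0$, the ODE yields
$$(1+t)^{-1/2}|Z^c_y|+|Z^c_{yy}|+|Z^c_t|+|u^c_y|+(1+t)^{1/2}|S^c|\lesssim\delta_cK^2.\tag{3.3}$$

**Superposition.** Define
$$\bar Z=Z^-+Z^c+Z^+-Z_l-Z_r,\qquad \bar\Sigma=B(\bar Z)\bar Z_y,\qquad \bar S=\bar Z_t+G(\bar Z)_y-\bar\Sigma_y.$$
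The first component of $\bar S$ vanishes. The values of $\bar Z$ lie within $O(\mu+\delta_c)$ of the range of $Z^R$.

For distinct $i,j\in\{-,c,+\}$, let $Z^{ji}$ be the end state of wave $j$ that faces wave $i$. Then $\bar Z-Z^i=\sum_{j\ne i}(Z^j-Z^{ji})$. The speeds of the three waves are separated, so the tail bounds give
$$(|Z^i_y|+|Z^i_{yy}|)\,(|Z^j-Z^{ji}|+|Z^j_y|)\lesssim\delta_Re^{-c(t+\ell+|y|)}\lesssim\vartheta e^{-c|y|}.$$
Moreover,
$$\bar S=S^c+\sum_i\big(G'(\bar Z)-G'(Z^i)\big)Z^i_y+\big(B(Z^c)Z^c_y-B(\bar Z)\bar Z_y\big)_y.$$
It follows that the error function
$$e=|\bar S|+\sum_\pm\big(|\partial_y\beta_\pm|+\beta_\pm^2+\beta_\pm|\bar Z-Z^\pm|\big)$$
satisfies $\|e(t)\|_{L^1\cap L^2}\lesssim\vartheta+\delta_c/(1+t)$. Since $\vartheta\le\min\{\mu,(1+t)^{-1}\}$, we obtain
$$\|e\|^2_{L^{4/3}_tL^1_y}+\|e+\delta_cK^2\|^2_{L^2_tL^2_y}\lesssim\mathcal N_0.\tag{3.4}$$
With $\zeta=\beta+\delta_cK$, we also have
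$$|\bar Z_y|\lesssim\zeta,\qquad |\bar Z_{yy}|+|\bar Z_y|^2\lesssim e+\delta_cK^2,\qquad \|\bar Z_y\|_{H^1}^2\lesssim\vartheta+\delta_c^2(1+t)^{-1/2},\tag{3.5}$$
$$\|\bar Z-Z^R(\cdot/(t+\ell))\|^2\lesssim\mu+\delta_c^2(1+t)^{1/2}.\tag{3.6}$$

## 4. Setting up the a priori estimate

### 4.1 Local solutions

**Lemma 2.** Let $V_\sharp(x_1)$ be smooth, $\mathcal O$-valued, and constant near each of $x_1=\pm\infty$. Suppose that $V_0-V_\sharp\in H^3$, that $g_0\in X$, and that $V_0$ takes values in a compact subset of $\mathcal O$. Then there is a unique strong solution for a time that depends only on $V_\sharp$, these norms and that compact set. If $f_0\ge0$, then $f\ge0$.

*Proof.* We use the usual iteration for symmetric hyperbolic systems [15, Ch. 2]. Take $\mathsf a=(\rho,u,\theta)$ with values in a fixed compact set, with $\mathsf a-\mathsf a_\sharp$ in a ball of $L^\infty_tH^3$, and with $\mathsf a_t$ in a ball of $L^\infty_tH^2$.

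Solve the linear equation $\mathcal Tf=\rho Lf$ by Lions' variational method, as in [4, Appendix A]. It preserves nonnegativity. The function $\phi=f-M_{V_\sharp}$ solves the same equation with a source bounded in $X$. We have
$$\int\langle v\rangle^{2s}\phi L\phi\,dv\le-c[\phi]_s^2+C|\phi|_s^2.$$
With $b=(\rho,\rho u,\rho\theta)$, Leibniz' rule gives
$$[\partial^\alpha,\rho L]\phi=\operatorname{div}_v\mathsf C_\alpha(\phi),\qquad |\mathsf C_\alpha(\phi)|_s\lesssim\sum_{i<|\alpha|}|\nabla^{|\alpha|-i}b|\,[\nabla^i\phi]_{s+1}.\tag{4.0}$$
By the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$, for $0\le j\le3$,
$$\frac d{dt}\|\nabla^j\phi\|_{k-j}^2+c[\![\nabla^j\phi]\!]_{k-j}^2\le C\Big(1+\|\nabla^j\phi\|_{k-j}^2+\sum_{i<j}[\![\nabla^i\phi]\!]_{k-i}^2\Big).$$
Induction on $j$ bounds $\phi$ in $L^\infty_tX\cap L^2_tX^1$.

Since $k-3>7/2$, the moments $J(f)$ and $Q(f)$ are bounded in $L^\infty_tH^3$. Define the next iterate by solving the equations for $(\rho,u,\theta)$ in (2.1), with coefficients frozen at $\mathsf a$ and with these sources. For suitable radii and small $T$, this map preserves the balls.

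For two inputs, the difference of the kinetic solutions has a source $\operatorname{div}_v\mathsf C$ with
$$\|\mathsf C\|_{k-3}\lesssim\|\mathsf a_1-\mathsf a_2\|\,\|[f_2]_{k-2}\|_{L^\infty}.$$
The last factor is bounded in $L^2_t$. Hence $\sup_t\|f_1-f_2\|_{k-3}\lesssim\sup_t\|\mathsf a_1-\mathsf a_2\|$, and the iteration has Lipschitz constant $O(T)$ in $L^\infty_tL^2$. This gives existence and uniqueness. The density $n$ stays positive for a short time because $n_t$ is bounded.

The energy identities and the continuity in time are justified, here and below, by a cutoff in $v$ and Friedrichs mollification. ∎

### 4.2 Mass coordinate and energy

A superscript $\circ$ denotes the average over $\mathbb T^2$. Define $y(t,x_1)$ by
$$dy=(\rho+n)^\circ\,dx_1-\big((\rho+n)u_1+J_1\big)^\circ\,dt,\qquad y(0,0)=0.\tag{4.1}$$
This form is closed by conservation of mass, and $x_1\mapsto y$ is bi-Lipschitz. Let $Z(t,y)$ be the state whose conserved densities are $U^\circ$, and put
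$$W=Z-\bar Z.$$
Let $\bar V(t,x_1)$ and $\bar U(t,x_1)$ denote the state $\bar Z(t,y(t,x_1))$ in the other two coordinate systems.

**Lemma 3.** Let $\hat V(x_1)$ take values in a fixed compact subset of $\mathcal O$. Let $\hat Z(y)$ be the same function in its mass coordinate based at $x_1=0$. Then $\|\hat V-V^R(\cdot/T)\|$ and $\|\hat Z-Z^R(\cdot/T)\|$ are comparable, uniformly in $T>0$.

*Proof.* Let $d$ be the first norm, and let $y^R$ be the mass coordinate of $V^R(\cdot/T)$. Both $y$ and $y^R$ have the sign and the size of $x_1$, and $|y-y^R|\lesssim d|x_1|^{1/2}$. The function $Z^R$ is Lipschitz on each half-line and constant near $\pm\infty$. Hence
$$|Z^R(y/T)-Z^R(y^R/T)|\lesssim d\,T^{-1}|x_1|^{1/2}\,\mathbf 1_{|x_1|\le CT}.\tag{4.2}$$
The right side has $L^2$ norm $O(d)$. For the converse, exchange the roles of $x_1$ and $y$, using $dx_1=\tau\,dy$. ∎

For a strong solution on $[0,T]$ define
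$$\mathcal D=\|\nabla^2V\|_{H^1}^2+[\![h]\!]_k^2+\sum_{j=1}^3[\![\nabla^jg]\!]_{k-j}^2,$$
$$\mathcal N=\sup_{[0,T]}\big(\mathcal E+\|W\|^2\big)+\int_0^T\big(\mathcal D+\|W_y\|^2+\|\beta^{1/2}W\|^2+\|KW\|^2\big)\,dt.$$
Fix a compact neighborhood $\mathcal K'\subset\mathcal O$ of $\mathcal K$. Our a priori assumption is
$$V\in\mathcal K'\ \text{ on }[0,T]\times\Omega,\qquad \mathcal N+\mathcal N_0\le\delta^2.\tag{A}$$

**Proposition 4.** There are $\delta,C_0>0$, independent of $T$ and $\ell$, such that (A) implies $\mathcal N\le C_0\mathcal N_0$.

We keep track of small constants as follows. Call a nonnegative quantity $\mathcal X$ **negligible** if for every $\epsilon>0$ there are $\delta_\epsilon,C_\epsilon>0$ such that (A) with $\delta\le\delta_\epsilon$ implies
$$\mathcal X\le\epsilon\mathcal N+C_\epsilon\mathcal N_0.$$
These constants may depend only on $\epsilon,R,\gamma,k,\mathcal K$. The quantities $\mathcal N_0$ and $\delta\mathcal N$ are negligible, and so are sums and constant multiples of negligible quantities. By Young's inequality,
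$$\mathcal X\text{ negligible}\ \Longrightarrow\ \big(\mathcal X(\mathcal N+\mathcal N_0)\big)^{1/2}\text{ negligible}.\tag{4.3}$$
We will show that $\mathcal N$ itself is negligible. Taking $\epsilon=1/2$ then proves Proposition 4. Until the end of Section 6, suprema and integrals in time are over $[0,T]$.

### 4.3 Elementary bounds under (A)

Since $V$ is bounded, an integration by parts gives $\|\nabla V\|_{L^4}^2\lesssim\|\nabla^2V\|$. Let $b$ be a smooth function of $V$. Sobolev embedding and (2.1) give
$$\|\nabla b\|_{H^2\cap L^\infty}+\|V_t\|_{L^\infty}+\big\||g|_{k-2}+|\nabla g|_{k-3}\big\|_{L^\infty}\lesssim\mathcal E^{1/2}\le\delta,\qquad \|\nabla^2V_t\|\lesssim\mathcal D^{1/2},$$
$$\|\nabla^2b\|\lesssim\|\nabla^2V\|,\qquad \|\nabla^3b-b'(V)\nabla^3V\|\lesssim\delta\|\nabla^2V\|.\tag{4.4}$$
The bounds on $b$ also hold for $b=M$ in each of our velocity norms. For every $s$,
$$[g_1]_s\lesssim|\nabla V|,\qquad [\![\nabla g_1]\!]_s+[\![\nabla^2g_1]\!]_s\lesssim\|\nabla^2V\|_{H^1}.\tag{4.5}$$
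In particular, $\mathcal D^{1/2}$ controls $[\![\nabla h]\!]_{k-1}$, $[\![\nabla^2h]\!]_{k-2}$ and $\|[h]_{k-2}\|_{L^\infty}$. It follows that
$$\sum_{j=0}^2\big\|\,|\nabla^{3-j}b|\,[\nabla^jg]_{k-2}\big\|\lesssim\delta\,\mathcal D^{1/2}.\tag{4.6}$$
Indeed, use $L^\infty\times L^2$ for $j=2$ and $L^4\times L^4$ for $j=1$. For $j=0$ use $[g]_{k-2}\lesssim[h]_{k-2}+\delta$ and $\|\nabla^3b\|\lesssim\min\{\delta,\mathcal D^{1/2}\}$.

Finally, integration by parts in $x$ gives
$$\|\nabla\phi\|_s^2\lesssim\|\phi\|_{s+1}\|\nabla^2\phi\|_{s-1},\tag{4.7}$$
and the same holds for $[\![\cdot]\!]$.

**Lemma 5.** We have
$$\|\mathsf U-U^\circ\|_{L^2\cap L^\infty}+\|Z_y\|\lesssim\mathcal E^{1/2},\qquad \|\nabla(\mathsf U-U^\circ)\|\lesssim\mathcal D^{1/2}.$$
Moreover $Z_t+G(Z)_y=\Sigma_y$, where the first component of $\Sigma$ is zero and
$$\|\Sigma-B(Z)Z_y\|+\|\Sigma_y\|\lesssim\mathcal D^{1/2}.$$

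*Proof.* Poincaré's inequality on $\mathbb T^2$ gives $\|\phi-\phi^\circ\|_{H^2}\lesssim\|\nabla^2\phi\|$. Hence
$$\|U-U^\circ\|_{H^2}+\|\partial_2V\|+\|\partial_3V\|\lesssim\min\{\mathcal E,\mathcal D\}^{1/2}.$$
Since $U-\mathsf U=\int\psi g\,dv$, the first two bounds follow. In particular $U^\circ$ is an admissible state.

Averaging the conservation laws gives $U^\circ_t+\mathcal F(U^\circ)_{x_1}=(\Sigma^{a}+\Sigma^{b})_{x_1}$, where
$$\Sigma^a=\mathcal F(U^\circ)-\mathcal F(U)^\circ,\qquad \Sigma^b=\Big(\mathcal F(U)-\mathcal F(\mathsf U)-\int v_1\psi g\,dv\Big)^\circ.$$
The first two components of $\Sigma^a+\Sigma^b$ sum to zero. In the coordinate (4.1) we therefore obtain the stated equation, where $\Sigma$ is $\Sigma^a+\Sigma^b$ with its first component replaced by $0$.

Since $\partial_1\Sigma^a=\big((\mathcal F'(U^\circ)-\mathcal F'(U))\partial_1U\big)^\circ$, we have $\|\Sigma^a\|_{H^1}\lesssim\|U-U^\circ\|$. Also
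$$\|\partial_1\Sigma^b\|\lesssim\|\nabla g\|_{k-1}+\big\||g|_k|\nabla V|\big\|\lesssim\mathcal D^{1/2}.$$

By Taylor's formula and (2.4), the expression averaged in $\Sigma^b$ equals
$$\mathsf B(\mathsf U)\partial_1\mathsf U+O\big(|h|_k+|\nabla V|^2+|\partial_2V|+|\partial_3V|\big),$$
where $\mathsf B$ is the Eulerian form of $B$. The error has $L^2$ norm $O(\mathcal D^{1/2})$. Replacing $\mathsf U$ by $U^\circ$ in the main term costs $O(|\nabla(\mathsf U-U^\circ)|+|\nabla V||\mathsf U-U^\circ|)$. This has the same bound, because $|\mathsf U-U^\circ|\lesssim|U-U^\circ|+|h|_k+|\nabla V|$. ∎

Lemmas 3 and 5, together with (3.5), (3.6) and $\|W\|_{L^\infty}^2\le2\|W\|\|W_y\|$, give
$$\|W(0)\|^2\lesssim\mathcal N_0,\qquad \|W_y\|^2\lesssim\mathcal E+\mathcal N_0,\qquad \|W\|_{L^\infty}\lesssim\delta,\qquad \|W\|_{L^4_tL^\infty_y}^2\lesssim\mathcal N.\tag{4.8}$$

## 5. Kinetic estimates

For $s\in\{k-3,k\}$ and $0<\kappa\le1$ put
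$$m=\langle v\rangle^{-2s},\qquad F=M+\kappa m,\qquad \varpi=\kappa m/F.$$
In this section, constants are independent of $\kappa$ unless written $C_\kappa$. Let $L^*=\theta\Delta_v-\xi\cdot\nabla_v$ be the adjoint of $L$.

**Lemma 6.** Let $V\in\mathcal K'$, let $\kappa$ be small, and let $\int\phi\,dv=0$. Then both
$$-\int\frac{\phi L\phi}F\,dv\quad\text{and}\quad\int\frac{\phi\,\mathcal A\phi}F\,dv\quad\text{are at least}\quad c\Big(\int\frac{\phi^2}F\,dv+[\phi]_s^2\Big).\tag{5.1}$$
Moreover, for $\dot V\in\mathbb R^6$,
$$\int F\,\big|L^*\big(\varpi\,p(\dot V)\big)\big|^2dv\lesssim\kappa^{1/2}|\dot V|^2.\tag{5.2}$$

*Proof.* Put $w=\phi/F$. For any positive weight $F$, integration by parts gives
$$-\int\frac{\phi L\phi}F=\theta\int F|\nabla_vw|^2-\frac12\int w^2LF.\tag{5.3}$$
Here $LF=\kappa Lm$, and $Lm/m\to3-2s<-4$ as $|v|\to\infty$. So $Lm\le-2m+CM$. Thus (5.3) is at least $\mathcal I-C\kappa\int Mw^2$, where
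$$\mathcal I=\theta\int F|\nabla_vw|^2+\kappa\int mw^2.$$
Since $\int Fw=0$, we have $\int Mw=-\kappa\int mw$. The Gaussian Poincaré inequality now gives, for small $\kappa$,
$$\int Mw^2\le\theta\int M|\nabla_vw|^2+\frac1n\Big(\int Mw\Big)^2\le\theta\int M|\nabla_vw|^2+C\kappa^2\int mw^2\le\mathcal I.$$
Hence (5.3) is at least $\mathcal I/2$, and $\int\phi^2/F\le2\mathcal I$. Uniformly in $\kappa$ we have $F\lesssim m$ and $|\nabla_vF|^2\lesssim Fm$. Therefore $[\phi]_s^2\lesssim\int F(w^2+|\nabla_vw|^2)\lesssim\mathcal I$. This proves (5.1) for $L$.

Next, $M/F=1-\varpi$ and $F\varpi^2\le\kappa m$, and $\int\langle v\rangle^4m<\infty$. So the remaining terms of $\mathcal A$ contribute
$$\frac{|J(\phi)|^2}\theta+\frac{Q(\phi)^2}{2c_v\theta^2}+O(\kappa^{1/2})\int\frac{\phi^2}F.$$
This proves (5.1) for $\mathcal A$.

Finally, $\nabla_v\varpi=\varpi(1-\varpi)\nabla_v\log(m/M)$. Hence
$$|L^*(\varpi p(\dot V))|\lesssim|\dot V|\big(\langle v\rangle^2\varpi+\langle v\rangle^4\varpi(1-\varpi)\big).$$
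Since $F\varpi^2\le\kappa m$ and $F\varpi(1-\varpi)=\kappa mM/F\le(\kappa mM)^{1/2}$, (5.2) follows. ∎

**Lemma 7.** The quantity $\sup\mathcal E+\int\mathcal D\,dt$ is negligible.

*Proof.* **Step 1: third derivatives.** Take $s=k-3$. Let a dot denote $\partial^\alpha$ with $|\alpha|=3$, and set
$$\mathcal E_3=\frac12\sum_{|\alpha|=3}\int_\Omega\Big(\frac{R\dot\rho^2}\rho+\frac{\rho|\dot u|^2}\theta+\frac{c_v\rho\dot\theta^2}{\theta^2}+\int\frac{\dot f^2}F\,dv\Big)dx.$$
Since $\kappa m\le F\lesssim m$ and $\dot n=\int\dot f\,dv$,
$$c\big(\|\nabla^3V\|^2+\|\nabla^3f\|_{k-3}^2\big)\le\mathcal E_3\le C_\kappa\min\{\mathcal E,\mathcal D\}.$$

The first three terms of $\mathcal E_3$ symmetrize the gas equations in (2.1). By Section 4.3, the commutators there, including $\partial^\alpha Q-Q(\dot g)$, are $O(\delta\mathcal D^{1/2})$ in $L^2$. So the time derivative of the gas part is
$$\sum_\alpha\int_\Omega\rho\Big(\frac{\dot u\cdot J(\dot g)}\theta+\frac{\dot\theta\,Q(\dot g)}{\theta^2}\Big)dx+O(\delta\mathcal D).\tag{5.4}$$

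For the particles, test $\mathcal T\dot f=\rho L\dot g+\operatorname{div}_v\mathsf C_\alpha(g)$ with $\dot f/F$. We have
$$|\mathcal TF|=|\mathcal TM|\le C_\kappa\delta F,\qquad |\nabla_vF|\le C_\kappa F.$$
By (4.0) and (4.6), the derivative of the weight and the commutator contribute at most $C_\kappa\delta\mathcal D$.

Write $\dot f=\dot g+Mp(\dot V)+r_\alpha$. By (4.4), $r_\alpha$ also contributes at most $C_\kappa\delta\mathcal D$. What remains is the integral over $\Omega$ of
$$\rho\int\frac{\dot gL\dot g}F\,dv+\rho\int\dot g\,L^*p(\dot V)\,dv-\rho\int\dot g\,L^*\big(\varpi p(\dot V)\big)\,dv.$$
Since $L^*\xi=-\xi$ and $L^*(|\xi|^2-3\theta)=-2(|\xi|^2-3\theta)$, the middle term cancels the main term of (5.4). Apply (5.1) to the first term, and (5.2) with Young's inequality to the third. We obtain
$$\frac d{dt}\mathcal E_3+c[\![\nabla^3g]\!]_{k-3}^2\le\big(C\kappa^{1/2}+C_\kappa\delta\big)\mathcal D.\tag{5.5}$$
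Choosing first $\kappa$ and then $\delta$ small shows that
$$\sup\big(\|\nabla^3V\|^2+\|\nabla^3g\|_{k-3}^2\big)+\int[\![\nabla^3g]\!]_{k-3}^2\,dt$$
is negligible. By (4.7) applied to $\nabla g$, and by (4.3), so is $\int[\![\nabla^2g]\!]_{k-2}^2\,dt$.

**Step 2: dissipation of $\nabla^3V$.** Write $M\sum\varphi_i=\Phi(V,v):\nabla V$, where $\Phi$ is a Schwartz function of $v$. Put
$$\mathcal G=\|\nabla^2g\|_{k-2}+\|\nabla^3g\|_{k-3}+\delta\mathcal D^{1/2}.$$
By Step 1, $\int\mathcal G^2dt$ is negligible.

For $|\alpha|=2$ let $\mathsf G_\alpha=\int\Phi\,\partial^\alpha g\,dv$. Apply $\partial^\alpha$ to (2.2), integrate against $\Phi$, and move the $v$-derivatives onto $\Phi$. This gives
$$\Big\|\partial_t\mathsf G_\alpha+\int\Phi\,(\Phi:\nabla\partial^\alpha V)\,dv\Big\|+\|\nabla\mathsf G_\alpha\|\lesssim\mathcal G.$$
Integrating by parts in the term containing $\nabla\partial^\alpha V_t$, we get
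$$\frac d{dt}\int_\Omega\mathsf G_\alpha:\nabla\partial^\alpha V\,dx+\iint|\Phi:\nabla\partial^\alpha V|^2\,dv\,dx\lesssim\mathcal G\,\mathcal D^{1/2}.$$
The differentiated quantity is $O(\mathcal E^{1/2}\|\nabla^3V\|)$, so its supremum is negligible by Step 1.

The four $\varphi_i$ lie in linearly independent spaces of polynomials. Hence
$$\int|\Phi:\nabla\partial^\alpha V|^2dv\gtrsim|\mathbb S(\partial^\alpha u)|^2+|\nabla\partial^\alpha\theta|^2+\Big|\frac{\nabla\partial^\alpha n}n-\frac{R\nabla\partial^\alpha\rho}\rho\Big|^2.$$
Also $\|\mathbb S(w)\|^2=2\|\nabla w\|^2+\frac23\|\operatorname{div}w\|^2$ for $w\in H^1(\Omega)$. Therefore $\int\|\nabla^3(u,\theta)\|^2dt$ is negligible.

The equations for $u$ and $\rho$ give in the same way
$$\frac d{dt}\int_\Omega\partial^\alpha u\cdot\nabla\partial^\alpha\rho\,dx+c\|\nabla\partial^\alpha\rho\|^2\lesssim\big(\|\nabla^3(u,\theta)\|+\mathcal G\big)\mathcal D^{1/2}.$$
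This controls $\rho$, and the previous lower bound then controls $n$. Thus $\int\|\nabla^3V\|^2dt$ is negligible.

**Step 3: lower derivatives of $V$.** We have $|\nabla^2\bar U|\lesssim|\bar Z_{yy}|+|\bar Z_y|(|\bar Z_y|+|W_y|)$. By (3.4) and (3.5),
$$\|\nabla\bar U\|_{H^1}^2\lesssim\|\bar Z_y\|_{H^1}^2\lesssim\mathcal N_0,\qquad \int\|\nabla^2\bar U\|^2dt\lesssim\mathcal N_0.$$
By Lemma 5,
$$\sup\|\mathsf U-\bar U\|^2+\int\|\nabla(\mathsf U-\bar U)\|^2dt\lesssim\mathcal N.$$
Integration by parts gives
$$\|\nabla^2\mathsf U\|^2\lesssim\|\nabla(\mathsf U-\bar U)\|\,\|\nabla^3\mathsf U\|+\|\nabla^2\bar U\|^2.$$
The bounds (4.4) hold with the roles of $V$ and $\mathsf U$ in either order. So Step 2 shows that $\int\|\nabla^2V\|^2dt$ is negligible.

Similarly,
$$\|\nabla^2V\|^2\lesssim\|\nabla V\|\|\nabla^3V\|,\qquad \|\nabla V\|^2\lesssim\|\mathsf U-\bar U\|\big(\|\nabla^2V\|+\|\nabla^2\bar U\|\big)+\|\nabla\bar U\|^2.\tag{5.6}$$
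With Step 1, this shows that $\sup\|\nabla V\|_{H^2}^2$ is negligible.

**Step 4: the remainder $h$.** By (4.5) and the previous steps, $\int[\![\nabla^2h]\!]_{k-2}^2dt$ is negligible. By (4.7), so is $\int[\![\nabla h]\!]_{k-1}^2dt$. By (4.5) again, so is $\int[\![\nabla g]\!]_{k-1}^2dt$.

The right side of (2.3) has $|\cdot|_k$ norm at most a constant times
$$|\nabla g|_{k-1}+|\nabla^2V|+|\nabla V_t|+|\nabla V|\big(|\nabla V|+|V_t|\big).$$
Use (2.1) to eliminate $V_t$. Take $s=k$, fix a small $\kappa$, and put $\mathcal E_h=\iint h^2/F\,dv\,dx$. Testing (2.3) with $h/F$ and using (5.1) gives
$$\frac d{dt}\mathcal E_h+c[\![h]\!]_k^2\lesssim\|\nabla^2V\|^2+\|\nabla g\|_{k-1}^2+\|\nabla^2g\|_{k-2}^2+\delta\mathcal D.\tag{5.7}$$
Hence $\sup\|h\|_k^2+\int[\![h]\!]_k^2dt$ is negligible. So is $\sup\|g\|_k^2$, since $\|g\|_k\lesssim\|h\|_k+\|\nabla V\|$. The intermediate derivatives of $g$ follow from (4.7). ∎

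## 6. The one-dimensional estimate

In this section $u,\theta,P,\dots$ are functions of $Z$, and $\iint$ is the integral over $[0,T]\times\mathbb R$. For a function $\chi$ of the state, write
$$\bar\chi=\chi(\bar Z),\qquad \tilde\chi=\chi(Z)-\bar\chi,\qquad \chi(Z|\bar Z)=\tilde\chi-\chi'(\bar Z)W.$$
Put $\tilde\Sigma=\Sigma-\bar\Sigma=B(Z)W_y+\mathcal R$. By Lemmas 5 and 7, (3.4), (3.5) and (4.8), the quantity
$$\iint\Big(|\mathcal R|^2+|\tilde\Sigma_y|^2+e^2+e|W|+(\zeta^2+\delta_cK^2)|W|^2+\beta|W|^3\Big)\tag{6.1}$$
is negligible.

**Step 1: weighted relative entropy.** Since $\eta'G'=0$ and $\eta''G'$ is symmetric, the relative entropy identity [2] reads
$$\eta(Z|\bar Z)_t+\Big(\frac{\tilde P\tilde u_1}{\bar\theta}\Big)_y=-\bar\Lambda_y\cdot G(Z|\bar Z)+\mathcal V,$$
where
$$\mathcal V=\tilde\Lambda\cdot\tilde\Sigma_y+\Lambda(Z|\bar Z)\cdot\bar\Sigma_y-\eta''(\bar Z)W\cdot\bar S.$$
Here $G(Z|\bar Z)=\big(0,\,0,\,P(Z|\bar Z)e_1,\,\bar u_1P(Z|\bar Z)+\tilde P\tilde u_1\big)$. Hence
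$$\bar\Lambda_y\cdot G(Z|\bar Z)=\frac{\bar u_{1y}}{\bar\theta}P(Z|\bar Z)+\frac{\bar\theta_y}{\bar\theta^2}\tilde P\tilde u_1.$$

Multiply the identity by $\omega\bar\theta$, where
$$\omega=\exp\big(C_1(w_+-w_-)\big)$$
and $C_1$ comes from Lemma 1. This weight is bounded above and below. The terms containing $\bar\theta_y$ cancel, and we obtain
$$\big(\omega\bar\theta\,\eta(Z|\bar Z)\big)_t+(\omega\tilde P\tilde u_1)_y=(\omega\bar\theta)_t\,\eta(Z|\bar Z)+\omega_y\tilde P\tilde u_1-\omega\bar u_{1y}P(Z|\bar Z)+\omega\bar\theta\,\mathcal V.\tag{6.2}$$

Burgers' equation gives $\omega_t=-C_1\omega\sum_\pm|w_\pm|\beta_\pm$, and $\omega_y=C_1\omega(\beta_+-\beta_-)$. By (3.1) and (3.3), the first three terms on the right of (6.2) equal
$$-\omega\sum_\pm\beta_\pm\,(C_1q_\pm+q_0)\big|_{Z^\pm}(W)+O\big(\beta|W|^3+(e+\delta_cK^2)|W|^2\big).$$
By Lemma 1, the main term is at most $-c\beta|W|^2$.

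The last two terms of $\mathcal V$ are $O(e|W|+\delta_cK^2|W|^2)$. For the first,
$$\int\omega\bar\theta\,\tilde\Lambda\cdot\tilde\Sigma_y\,dy=-\int\big(\omega\bar\theta\,\eta''(Z)W_y+O(\zeta|W|)\big)\cdot\big(B(Z)W_y+\mathcal R\big)\,dy.$$
Integrate (6.2) and use (4.8), (6.1) and (4.3). We find that
$$\sup\|W\|^2+\iint\big(\beta|W|^2+\eta''(Z)W_y\cdot B(Z)W_y\big)\quad\text{is negligible.}\tag{6.3}$$

**Step 2: the full gradient.** By (2.6),
$$\tilde u_{1t}+\tilde P_y=\mathcal S_{u_1},\qquad \tilde P_t+\lambda^2\tilde u_{1y}=\mathcal S_P,\qquad \tilde\chi_t=\mathcal S_\chi\quad(\chi=\eta,Y,u_2,u_3),\tag{6.4}$$
where $\lambda=\lambda(Z)$. In all six equations,
$$\mathcal S_\chi=\chi'(Z)\tilde\Sigma_y+O\big(e+(\beta+\delta_cK^2)|W|\big).\tag{6.5}$$
For $\chi=P$ we used $|\bar u_{1y}|\lesssim\beta+\delta_cK^2$. By (6.1), each $\iint\mathcal S_\chi^2$ is negligible. By (2.5) and (6.3), so is $\iint\tilde u_{1y}^2$.

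From (6.4),
$$\frac d{dt}\int\tilde u_1\tilde P_y\,dy+\|\tilde P_y\|^2=\int\big(\mathcal S_{u_1}\tilde P_y-\mathcal S_P\tilde u_{1y}+\lambda^2\tilde u_{1y}^2\big)\,dy.$$
The boundary terms are negligible by (4.8) and (6.3). So $\iint\tilde P_y^2$ is negligible.

Now $\tilde P_y=P'(Z)W_y+O(\zeta|W|)$, and $(P,u,\theta,\Pi)$ are local coordinates. With (2.5) and (6.3), we conclude that
$$\iint\big(|W_y|^2+|\tilde\Sigma|^2\big)\quad\text{is negligible.}\tag{6.6}$$

**Step 3: the estimate near the contact.** Let $\chi,\chi_1$ be any of the six functions in (6.4), and let $b(t,y)$ satisfy $|b|\lesssim1$ and $|b_y|\lesssim K$. Integrating the first term of (6.5) by parts gives
$$\Big|\iint b\,\tilde\chi_1\mathcal S_\chi\Big|\lesssim\iint\Big(|\tilde\Sigma|\big(|W_y|+(K+\zeta)|W|\big)+e|W|+(\beta+\delta_cK^2)|W|^2\Big).\tag{6.7}$$
This is negligible by (6.1), (6.3), (6.6) and (4.3).

*The degenerate components.* Let $\Psi=\int_{-\infty}^yK\,dy'$. It is bounded, and $4\sigma\Psi_t=K_y$. For $\chi\in\{\eta,Y,u_2,u_3\}$,
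$$\frac d{dt}\int\frac{\Psi^2\tilde\chi^2}2\,dy+\frac1{4\sigma}\int K^2\tilde\chi^2\,dy=-\frac1{2\sigma}\int\Psi K\tilde\chi\tilde\chi_y\,dy+\int\Psi^2\tilde\chi\,\mathcal S_\chi\,dy.$$
By (6.3), (6.6) and (6.7), $\iint K^2\tilde\chi^2$ is negligible.

*The acoustic components.* Let $\Psi_1=\int_{-\infty}^yK^2dy'$. Then $|\Psi_1|\lesssim(1+t)^{-1/2}$ and $|\partial_t\Psi_1|\lesssim(1+t)^{-3/2}$. By (6.4),
$$
\begin{aligned}
\frac12\int K^2(\tilde P^2+\lambda^2\tilde u_1^2)\,dy={}&\frac d{dt}\int\Psi_1\tilde u_1\tilde P\,dy-\int\partial_t\Psi_1\,\tilde u_1\tilde P\,dy\\
&-\int\Psi_1(\tilde P\mathcal S_{u_1}+\tilde u_1\mathcal S_P)\,dy-\frac12\int\Psi_1(\lambda^2)_y\tilde u_1^2\,dy.
\end{aligned}
$$
After integration in time, the first three terms are negligible by (6.3) and (6.7). For the last one, (3.3) gives
$$|\Psi_1(\lambda^2)_y|\lesssim\beta+\delta_cK^2+(1+t)^{-1/2}|W_y|.$$
The first two contributions have already been estimated. For the third, Hölder's inequality gives
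$$\iint\frac{|W_y||W|^2}{(1+t)^{1/2}}\le\|(1+t)^{-1/2}\|_{L^4_t}\|W_y\|_{L^2_tL^2_y}\|W\|_{L^4_tL^\infty_y}\|W\|_{L^\infty_tL^2_y}\lesssim\delta\mathcal N.$$

Since $(P,u,\eta,Y)$ are local coordinates and $W$ is uniformly small, $\iint K^2|W|^2$ is negligible. Together with Lemma 7, (6.3) and (6.6), this shows that $\mathcal N$ is negligible. Proposition 4 is proved. ∎

## 7. Proof of the theorem

**Global existence.** We have $\|\nabla V_0\|_{L^\infty}+\|V_0-V^R(\cdot/\ell)\|\lesssim\mathcal N_0^{1/2}$. So $V_0$ takes values within $O(\mathcal N_0^{1/2})$ of $\mathcal K$. By Lemmas 2, 3 and 5 and (3.6), assumption (A) holds for a short time if $\varepsilon_0$ is small.

While (A) holds, Proposition 4 gives $\mathcal N\le C_0\mathcal N_0$. Also,
$$\|V-\bar V\|_{L^\infty}\lesssim\|\mathsf U-U^\circ\|_{L^\infty}+\|W\|_{L^\infty}\lesssim\mathcal N_0^{1/2}.\tag{7.1}$$
For small $\varepsilon_0$ these bounds improve both parts of (A). Since $\|V_t\|\lesssim\mathcal E^{1/2}$, the norms in Lemma 2 stay bounded on bounded time intervals. Hence the solution is global, and $\mathcal N\le C_0\mathcal N_0$ with $T=\infty$.

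**Proof of (a).** Only the decay remains. Fix $\kappa$. By (5.5) and (5.7), both $\mathcal E_3+\mathcal E_h$ and its derivative are bounded above by $C\mathcal D$, which is integrable. So $\mathcal E_3+\mathcal E_h\to0$. Since $\|\nabla\bar U\|_{H^1}\to0$ by (3.5), the inequalities (5.6) give $\|\nabla V\|_{H^2}\to0$. Then $\|g\|_k$ and $\|\nabla^3g\|_{k-3}$ tend to zero, and (4.7) gives $\mathcal E\to0$.

**Proof of (b).** Let $x_c(t)$ be the point where $y=0$. Then $x_c(0)=0$ and $x_c'=\bar u_1(t,0)+\tilde u_1(t,0)$. From Section 3,
$$|\bar u_1(t,0)|\lesssim\delta_c(1+t)^{-1/2}+\mu e^{-ct}.$$
The equation $\tilde\tau_t=\tilde u_{1y}$ holds exactly. Testing it on $[0,t]^2$ with $1-y/t$ gives
$$\int_0^t\tilde u_1(t',0)\,dt'=\frac1t\int_0^t\!\!\int_0^t\tilde u_1\,dy\,dt'-\Big[\int_0^t\Big(1-\frac yt\Big)\tilde\tau(t',y)\,dy\Big]_{t'=0}^{t'=t}.$$
The right side is $O(t^{1/2}\sup\|W\|)$. Therefore
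$$|x_c(t)|\lesssim(\mathcal N_0t)^{1/2}.\tag{7.2}$$

Lemmas 3 and 5 and (3.6) give
$$\Big\|V(t)-V^R\Big(\frac{\cdot-x_c}{t+\ell}\Big)\Big\|\lesssim\mathcal N_0^{1/2}+\delta_ct^{1/4}.$$
Removing the shift costs at most $C|x_c|(t+\ell)^{-1/2}+C\delta_c|x_c|^{1/2}$. By (7.2), this proves (b).

**Proof of (c).** We have $\|W_y\|\lesssim\mathcal E^{1/2}+\|\bar Z_y\|\to0$, and $\|W\|$ is bounded. So (7.1) and Lemma 5 give $\|V-\bar V\|_{L^\infty}\to0$.

Next write $\mathsf U-U^\circ=(\mathsf U-\mathsf U^\circ)-(\int\psi g\,dv)^\circ$. Poincaré's inequality for the first term and the one-dimensional Sobolev inequality for the second give $\|\mathsf U-U^\circ\|_{L^\infty}^4\lesssim\mathcal E\mathcal D$. With (4.8), this gives the $L^4_tL^\infty_x$ bound.

By Section 3, uniformly in $y$,
$$|\bar Z(t,y)-Z^R(y/(t+\ell))|\le o(1)+C\delta_ce^{-cy^2/(1+t)}.$$
Apply (4.2) with $d\lesssim(1+t)^{1/4}$. It shows that the states $Z^R(y/(t+\ell))$ and $V^R((x_1-x_c)/(t+\ell))$ differ by $o(1)$, uniformly in $x_1$. The latter differs from $V^R(x_1/t)$ by $o(1)+O(\delta_c)\mathbf 1_{|x_1|\le|x_c|}$. Since $|y|$ is comparable to $|x_1-x_c|$, (7.2) gives the last claim of (c).

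**Proof of (d).** By (7.1) we may assume that $\theta\le2T_*-c$ everywhere. Put
$$[\phi]_*^2=\int\frac{|\nabla_v\phi|^2+\langle v\rangle^2\phi^2}{M_*}\,dv,$$
and let $[\![\phi]\!]_*$ be its $L^2(\Omega)$ norm. Use (5.3) with $F=M_*$ and $\phi=M_*^{1/2}\hat\phi$. This gives
$$-\int\frac{\phi L\phi}{M_*}=\int\Big(\theta|\nabla_v\hat\phi|^2+\Big(\frac{2T_*-\theta}{4T_*^2}|v|^2+O(\langle v\rangle)\Big)\hat\phi^2\Big)\ge c[\phi]_*^2-C|\phi|_0^2.$$
The linear estimates in Lemma 2 therefore hold with the weight $1/M_*$ at every order. So $g$ is continuous in time in the Gaussian norm, and the corresponding dissipation is locally integrable.

Let $\mathcal D_*=\mathcal D+[\![h]\!]_*^2+[\![\nabla^3g]\!]_*^2$. The bounds (4.4) and (4.5) hold in the Gaussian norms. By interpolation, $\mathcal D_*$ then controls $[\![\nabla^jg]\!]_*^2$ and $[\![\nabla^jh]\!]_*^2$ for $j=1,2$. Hence (4.6) holds with $[\cdot]_*$ and $\mathcal D_*$.

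Test the equation for $\partial^\alpha f$, $|\alpha|=3$, with $\partial^\alpha f/M_*$, and test (2.3) with $h/M_*$. The moment terms, the terms $|\cdot|_0^2$, and the squared norms of $\partial^\alpha M$ and of the right side of (2.3) are all $O(\mathcal D)$. So
$$\mathcal H=\iint\frac{|\nabla^3f|^2+h^2}{M_*}\,dv\,dx\qquad\text{satisfies}\qquad \mathcal H'+c\mathcal D_*\le C\mathcal D+C\mathcal N_0^{1/2}\mathcal D_*.$$
The last term is absorbed for small $\varepsilon_0$. Since $\mathcal H\lesssim\mathcal D_*$, we get $\mathcal H'+c\mathcal H\le C\mathcal D$. Thus $\mathcal H\lesssim\mathcal E_*(0)+\mathcal N_0$ and $\mathcal H\to0$. Finally $\mathcal E_*\lesssim\mathcal H+\mathcal E$ by interpolation, which proves (d). ∎
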